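\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
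\numberwithin{equation}{section}

\title{Adversarial training is total variation denoising\\ up to second order, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in binary classification, the minimizers of adversarial training and of input gradient regularization agree up to second order. Their distance is bounded by the square of the distance from the Bayes classifier, plus a term quadratic in the adversarial budget. The constant is universal, and the estimate holds for every budget, dimension and attack norm, and for a general class of proper losses that includes the cross-entropy. We assume that the class densities are semi-log-concave with Lipschitz log-odds, but we need no non-degeneracy and no regularity of decision boundaries. The proof traps every optimal robust classifier between two total variation denoisings of the log-odds. For densities of bounded variation we also determine the first-order Gamma-limit of adversarial training without a source condition. It is a weighted perimeter which, for discontinuous densities, can select a different Bayes classifier than the limit of the nonlocal perimeter does.
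\end{abstract}

\tableofcontents

\section{Introduction}

Small, deliberately chosen perturbations of an input can change the prediction of an otherwise accurate classifier \cite{Sze}. The standard defense is adversarial training \cite{Mad}. Given a distribution $\mu$ of labeled data on $\R^d\times\{0,1\}$, a loss $\ell$ and a budget $\eps>0$, it consists in solving
\begin{equation}\label{eq:AT}
\min_{p}\ \E_{(x,y)\sim\mu}\Big[\sup_{\norm{\tilde x-x}<\eps}\ell(p(\tilde x),y)\Big].
\end{equation}
A formal Taylor expansion of the supremum turns \eqref{eq:AT} into input gradient regularization,
\begin{equation}\label{eq:GR}
\min_{q}\ \E_{(x,y)\sim\mu}\Big[\ell(q(x),y)+\eps\norm{\nabla_x\ell(q(x),y)}_*\Big],
\end{equation}
where $\norm{\cdot}_*$ is the dual norm \cite{FO}. This heuristic is a common explanation of what adversarial training does. It has been justified at the level of objective values for smooth models \cite{GCK,GG}, and the sensitivity of optimizers is known for finite-dimensional parameters \cite{BDOW}. As Bungert and Stinson point out in \cite{BS}, expansions of the objective do not by themselves relate the \emph{minimizers} of \eqref{eq:AT} and \eqref{eq:GR}. For unrestricted classifiers there is no a priori bound on the Taylor remainder, and the minimizers need not be smooth.

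A geometric theory of \eqref{eq:AT} began with \cite{BGM}, where the problem for the $0$-$1$ loss is written as a regularization by a nonlocal perimeter. The Gamma-limit of this perimeter was found in \cite{BS}. It was also shown there that minimizers converge to a Bayes classifier of least perimeter, provided that a source condition holds. Extensions to other losses and to shallow networks appear in \cite{Sie,LKGB}, and connections with mean curvature motion in \cite{GM,BLS}. The quantitative results on minimizers are due to Morris and Murray \cite{MM} and to Morris, Murray and Stinson \cite{MMS}. For a non-degenerate Bayes classifier, the latter bound the displacement of the decision boundary by $C\sqrt\eps$ or $C\eps$, depending on its regularity, with constants that grow with the dimension. These estimates bound the size of the effect of the adversary, but they do not identify the effect.

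In this paper we identify it. Let $\rho_0,\rho_1$ be the class densities, $\rho=\rho_0+\rho_1$, and let $g=\log(\rho_1/\rho_0)$ be the log-odds. Suppose that $\log\rho_0$ and $\log\rho_1$ are semiconcave with constant $\kappa$ and that $g$ is $L$-Lipschitz. We show that any two minimizers $p$ of \eqref{eq:AT} and $q$ of \eqref{eq:GR} satisfy
\[
\norm{p-q}_{L^1(\rho)}\le C\Big(\big\|\log\tfrac{p}{1-p}-g\big\|_{L^2(\rho)}^2+(L^2+\kappa)\eps^2\Big),
\]
with a universal constant $C$. The norm on the right measures the effect of adversarial training. It can be of order $\sqrt\eps$ in high dimension, and the error of the heuristic is controlled by its square. Both minimizers are described by a single convex local problem, the Rudin--Osher--Fatemi (ROF) denoising \cite{ROF} of $g$ with weight $\sqrt{\rho_0\rho_1}$.

The proof does not expand the objective. We show that the ROF solutions with weights $\rho_0$ and $\rho_1$ give exact barriers for the nonlocal problem. For this we use the Alexandrov--Bakelman--Pucci method of contact points \cite{Cab} and the concavity of Jacobians along transport rays \cite{CMS}. The barriers replace the balls used as competitors in \cite{MMS}. The transport inequality behind them is almost an equality, which forces the two barriers to be close.

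Our second result settles the question left open in \cite[Section 4.2]{BS}. In the setting of that paper we compute the Gamma-limit of the rescaled adversarial risk without a source condition. For densities without jumps it is the functional proposed there. In general it is a different one.

Section~\ref{sec:setup} contains the notation and the main results. Section~\ref{sec:comparison} proves the comparison of minimizers. Section~\ref{sec:asymptotics} treats the limit of vanishing budget.

\section{Setup and main results}\label{sec:setup}

\subsection{Notation}

\paragraph{Balls, dilations and erosions}
We fix a norm $\norm{\cdot}$ on $\R^d$ and write $|\cdot|$ for the Euclidean norm. Distances, Lipschitz constants and the open balls $B(x,\tau)$ refer to $\norm{\cdot}$. For a set $A$ and a measurable function $h$ we put
\[
A^{\oplus\tau}:=\{\dist(\cdot,A)<\tau\},\qquad h^{\oplus\tau}(x):=\esssup_{B(x,\tau)}h,\qquad h^{\ominus\tau}(x):=\essinf_{B(x,\tau)}h.
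\]

\paragraph{Weighted total variation}
A weight is a positive, continuous and integrable function $w$ on $\R^d$, which we identify with the measure $w\de x$. We set $\TV_w(h):=\int w\,\norm{Dh}_*$ for $h\in BV_{\rm loc}(\R^d)$, $\TV_w(h):=\infty$ otherwise, and $\Per_w(A):=\TV_w(\chi_A)$. We use lower semicontinuity, the coarea formula and submodularity of $\Per_w$ without further comment, see \cite{AFP}.

\paragraph{Classifiers and losses}
A classifier is a Borel function $p:\R^d\to[0,1]$, and $\sigma(s):=1/(1+e^{-s})$. We consider the strictly proper losses in the form of \cite{Sch},
\[
\ell(p,0)=\int_0^p t\,\pi(t)\de t,\qquad \ell(p,1)=\int_p^1(1-t)\,\pi(t)\de t,
\]
where $\pi>0$ is continuous on $(0,1)$ and $\int_0^1t(1-t)\pi\de t<\infty$. The cross-entropy corresponds to $\pi=1/(t(1-t))$ and the squared loss to $\pi=2$. Problems \eqref{eq:AT} and \eqref{eq:GR} are posed over all classifiers, and the gradient term in \eqref{eq:GR} means $\eps\sum_y\TV_{\rho_y}(\ell(q,y))$. For the existence of minimizers of \eqref{eq:AT} with these two losses, see \cite{FNW}.

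\subsection{Main results}

Let $\rho_i$ be the density of $\mu(\cdot\times\{i\})$, so that $\rho=\rho_0+\rho_1$ is a probability density. The Bayes classifier is $\eta:=\rho_1/\rho=\sigma(g)$, where $g:=\log(\rho_1/\rho_0)$. The following assumption is in force everywhere except in Theorem~\ref{thm:selection}, its discussion and its proof.

\begin{assumption}\label{ass}
The densities $\rho_0,\rho_1$ are weights, $g\in L^2(\rho)$, and there is $\kappa\ge0$ such that
\begin{equation}\label{eq:semi}
t\mapsto\log\rho_i(x+th)-\tfrac\kappa2t^2\norm{h}^2\quad\text{is concave for all }x,h\in\R^d,\ i\in\{0,1\}.
\end{equation}
\end{assumption}

Log-concave classes satisfy \eqref{eq:semi} with $\kappa=0$. Any data supported in a Euclidean ball of radius $R$, for instance a finite training set with both labels, satisfy the assumption once Gaussian noise of covariance $s^2I$ is added. For the Euclidean norm one may then take $\kappa=R^2/s^4$, and $g$ is $2R/s^2$-Lipschitz, in every dimension.

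Throughout we abbreviate $r:=2\eps$ and $c:=2\kappa\eps^2$. For $\theta\in\{0,\frac12,1\}$ we define $w_\theta:=\rho_0^{1-\theta}\rho_1^\theta$ and the ROF solutions
\begin{equation}\label{eq:ROF}
u_\theta:=\argmin_{h\in L^2(w_\theta)}\ \frac12\int(h-g)^2\de w_\theta+r\TV_{w_\theta}(h).
\end{equation}
We write $w:=w_{1/2}$ and $u:=u_{1/2}$. Our main theorem is the following.

\begin{theorem}[Second-order equivalence]\label{thm:main}
Let $g$ be $L$-Lipschitz and $\eps>0$. Let $p$ minimize \eqref{eq:AT}, let $q$ minimize \eqref{eq:GR}, and put $f:=\sigma^{-1}(p)$. Then
\begin{equation}\label{eq:Linfty}
\norm{f-u}_{L^\infty(\R^d)}\le L\eps+2\kappa\eps^2
\end{equation}
and
\begin{equation}\label{eq:main}
\norm{p-q}_{L^1(\rho)}+\norm{p-\sigma(u)}_{L^1(\rho)}\le C\Big(\norm{f-g}_{L^2(\rho)}^2+(L^2+\kappa)\eps^2\Big).
\end{equation}
The constant $C$ is universal. It does not depend on the dimension, the norm, the loss or the data.
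\end{theorem}

The theorem rests on a pointwise comparison, which does not require $g$ to be Lipschitz. Define
\[
v_1:=u_1+c,\qquad v_0:=u_0-c,\qquad U^+:=v_1^{\ominus\eps},\qquad U^-:=v_0^{\oplus\eps},
\]
and the defect $\Delta:=\Delta_0+\Delta_1$, where
\[
\Delta_1:=\int(e^{v_1-g}-1)\de\rho_1,\qquad\Delta_0:=\int(e^{g-v_0}-1)\de\rho_0.
\]
Since $u_i-g$ has mean zero with respect to $\rho_i$, the defect has no term linear in $u_i-g$. For $t\in(0,1)$ we also introduce the cost-sensitive adversarial risk of a Borel set,
\[
R_t(A):=t\rho_0(A^{\oplus\eps})+(1-t)\rho_1((A^c)^{\oplus\eps}).
\]
Minimizing $R_{1/2}$ is adversarial training with the $0$-$1$ loss.

\begin{theorem}[Barriers]\label{thm:barrier}
For every $\eps>0$ the following hold.
\begin{enumerate}
\item[(i)] $U^-\le u\le U^+$ almost everywhere.
\item[(ii)] Every minimizer $p$ of \eqref{eq:AT} satisfies $\sigma(U^-)\le p\le\sigma(U^+)$ everywhere. Every minimizer $A$ of $R_t$ satisfies $\{\sigma(U^-)>t\}\subset A\subset\{\sigma(U^+)\ge t\}$.
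\item[(iii)] $\int\big(\sigma(U^+)-\sigma(U^-)\big)\de\rho\le5\Delta$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:gauss}
Let $\rho_1,\rho_0$ be $\frac12$ times the densities of $N(\pm b,I)$, a case solved in \cite{BCM} for the $0$-$1$ loss. Then $\kappa=0$ and $g=2b\cdot x$. Let $\hat b$ be the Euclidean projection of $b$ onto $\overline{B(0,\eps)}$, so that $(b-\hat b)\cdot\hat b=\eps\norm{b-\hat b}_*$. Using \eqref{eq:opt} below, one checks that $u_\theta=2(b-\hat b)\cdot x+2(2\theta-1)\,b\cdot\hat b$. Hence
\[
U^\pm=u\pm2|\hat b|^2,\qquad\Delta=e^{2|\hat b|^2}-1.
\]
Now take the $\ell^\infty$ norm, $\eps=1/d$ and $b=(\eps,\dots,\eps)$. Then $L=2$, $u=0$ and $|\hat b|^2=\eps$. As $d\to\infty$, the distance $\norm{p-\eta}_{L^1(\rho)}$ is of order $\sqrt\eps$, whereas \eqref{eq:main} gives $\norm{p-q}_{L^1(\rho)}\le C\eps$. Both sides of Theorem~\ref{thm:barrier}(iii) are of order $\eps$, so that estimate is sharp up to the constant.
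\end{example}

For small budgets, Theorem~\ref{thm:main} yields explicit rates.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, write $p_\eps,q_\eps$ for the minimizers.
\begin{enumerate}
\item[(i)] $\norm{p_\eps-q_\eps}_{L^1(\rho)}\le C(L\eps+\kappa\eps^2)$ with a universal constant $C$.
\item[(ii)] For every fixed distribution, $\norm{p_\eps-q_\eps}_{L^1(\rho)}=o(\eps)$ as $\eps\to0$.
\item[(iii)] Suppose there is a vector field $\zeta$ with $\norm{\zeta}\le1$, $\zeta\cdot\nabla g=\norm{\nabla g}_*$ and $\dv(w\zeta)/w\in L^2(\rho)$. Then $\norm{p_\eps-q_\eps}_{L^1(\rho)}=O(\eps^2)$ and
\[
p_\eps=\eta+2\eps\,\eta(1-\eta)H+o(\eps)\quad\text{in }L^1(\rho),
\]
where $-H$ is the element of least norm in the subdifferential of $\TV_w$ at $g$ in $L^2(w)$.
\end{enumerate}
\end{corollary}

The function $H$ is the weighted anisotropic mean curvature of the level sets of $g$. Thus (iii) establishes, in an integrated sense, the initial velocity that \cite{GM} derived for smooth Euclidean evolutions. It covers crystalline norms such as $\ell^\infty$ as well.

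We turn to the setting of \cite{BS}. Here the norm is Euclidean, $\Omega\subset\R^d$ is a bounded Lipschitz domain containing the data and the attacks, and the loss is the $0$-$1$ loss. For $A\subset\Omega$ let $A^+$ and $A^-$ be the sets of $x\in\Omega$ at which the essential supremum and the essential infimum of $\chi_A$ over $B(x,\eps)\cap\Omega$ equal $1$, respectively. The rescaled excess adversarial risk is
\[
J_\eps(A):=\frac1\eps\Big(\rho_0(A^+)+\rho_1(\Omega\setminus A^-)-\int_\Omega\min\{\rho_0,\rho_1\}\de x\Big).
\]
By \cite{BGM}, minimizers of adversarial training exist and minimize $J_\eps$. A set $A$ is a Bayes classifier if $\rho_1\ge\rho_0$ a.e.\ in $A$ and $\rho_1\le\rho_0$ a.e.\ in $\Omega\setminus A$.

\begin{theorem}[Unconditional selection]\label{thm:selection}
Let $\rho_0,\rho_1\in BV(\Omega)\cap L^\infty(\Omega)$ be non-negative with $\essinf_\Omega(\rho_0+\rho_1)>0$. Put $m:=\max\{\rho_0,\rho_1\}$, and let $m^-$ be the smaller of the two traces of $m$ on the reduced boundary $\partial^*A$. As $\eps\to0$, the functionals $J_\eps$ Gamma-converge in $L^1(\Omega)$ to
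\[
J(A):=\begin{cases}\displaystyle2\int_{\partial^*A\cap\Omega}m^-\de\Hd&\text{if $A$ is a Bayes classifier of finite perimeter},\\ \infty&\text{otherwise}.\end{cases}
\]
If $J\not\equiv\infty$, then every sequence of minimizers of adversarial training with $\eps\to0$ has a subsequence that converges in $L^1(\Omega)$ to a minimizer of $J$.
\end{theorem}

\begin{remark}
The surface density in \cite{BS} is $\beta=\min\{\rho_0^\nu+\rho_1^\nu,\ \rho_0^{-\nu}+\rho_1^{-\nu},\ \rho_0^{-\nu}+\rho_1^\nu\}$, where $\nu$ is the inner normal and superscripts denote traces. If the densities have no jumps, they coincide $\Hd$-a.e.\ on the reduced boundary of a Bayes classifier, and so $2m^-=\beta$ there. In this case the source condition in \cite[Theorem 2.5]{BS} can be replaced by the existence of one Bayes classifier of finite perimeter. In the presence of jumps it cannot.
\end{remark}

\begin{example}
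Let $\Omega=(0,3)$, and let $19(\rho_0,\rho_1)$ equal $(0,4)$, $(5,5)$ and $(3,2)$ on the three unit intervals, in this order. The Bayes classifiers are the sets between $(0,1)$ and $(0,2)$. In units of $1/19$, a boundary point in $(1,2)$ costs $10$ for both surface densities. The sets $(0,1)$ and $(0,2)$ cost $4$ and $5$ for $\beta$, but they cost $8$ and $6$ for $2m^-$. Hence adversarial training converges to $(0,2)$, although the Bayes classifier with least $\beta$-perimeter is $(0,1)$.
\end{example}

All our results concern the population problem with two classes and unrestricted classifiers. The proof of Theorem~\ref{thm:barrier} relies on the ordering of level sets, and we do not know whether \eqref{eq:main} extends to three or more classes.

\subsection{Auxiliary definitions and reformulations}

\paragraph{Level sets}
For $t\in(0,1)$ put $\omega_t:=t\rho_0+(1-t)\rho_1$ and
\[
G_t(A):=t\rho_0(A)+(1-t)\rho_1(A^c)+\eps\Per_{\omega_t}(A)=G_t(\emptyset)+\int_A(t-\eta)\de\rho+\eps\Per_{\omega_t}(A).
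\]
By the layer cake and coarea formulas, the objectives in \eqref{eq:AT} and \eqref{eq:GR} equal
\begin{equation}\label{eq:layer}
\int_0^1R_t(\{p\ge t\})\,\pi(t)\de t\qquad\text{and}\qquad\int_0^1G_t(\{q>t\})\,\pi(t)\de t.
\end{equation}
Both are finite at the constant classifier $\frac12$.

\paragraph{Symmetry}
Exchanging the labels replaces $g,u_\theta,v_1,U^+,p,q$ by $-g,-u_{1-\theta},-v_0,-U^-,1-p,1-q$, and it preserves our class of losses. We therefore prove only one of any two symmetric statements.

\paragraph{Erosions}
If $Z$ is the set of Lebesgue density points of $\{h<s\}$, then
\begin{equation}\label{eq:Z}
\{h^{\ominus\tau}<s\}=Z^{\oplus\tau}.
\end{equation}
For any set $Z$ and $\tau>0$, the set $\{\dist(\cdot,Z)=\tau\}$ is null. Indeed, each of its points lies on the boundary of a ball disjoint from it, so it has no density points. Together with \eqref{eq:Z} this gives $h^{\ominus\tau}\to h^{\ominus\eps}$ a.e.\ as $\tau\downarrow\eps$. We also note that if $h_k\to h$ a.e., then for every $y$
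\begin{equation}\label{eq:usc}
\limsup_{k\to\infty}\inf_{B(y,\tau)}h_k\le h^{\ominus\tau}(y).
\end{equation}

\paragraph{Optimality for the ROF problem}
Since $\TV_{w_\theta}$ is convex and one-homogeneous, $u_\theta$ is characterized by
\begin{equation}\label{eq:opt}
r\TV_{w_\theta}(h)+\int(u_\theta-g)h\de w_\theta\ge0\quad\text{for all }h\in L^2(w_\theta),\text{ with equality for }h=u_\theta.
\end{equation}
Taking $h=\pm1$ gives $\int(u_\theta-g)\de w_\theta=0$. Applying the coarea formula to the equality in \eqref{eq:opt} shows, as in \cite{Cha}, that for a.e.\ $s$
\begin{equation}\label{eq:ROFlevel}
\{u>s\}\quad\text{minimizes}\quad A\mapsto r\Per_w(A)+\int_A(u-g)\de w.
\end{equation}

\section{Comparison of minimizers}\label{sec:comparison}

We first replace \eqref{eq:ROF} by smooth problems, to which maximum principle arguments apply. The approximation depends on the dimension and the norm, but the inequalities that survive in the limit do not.

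\subsection{Smooth approximation}

Let $N_k$ be a mollification of $\norm{\cdot}_*$ by an even kernel, chosen so that $\norm{\cdot}_*\le N_k\le\norm{\cdot}_*+k^{-2}$. Put $F_k(\xi):=N_k(\xi)+|\xi|^2/(2k^2)$. This function is smooth and even, and $k^{-2}I\le D^2F_k\le C_kI$. Its Legendre transform $F_k^*$ is smooth and strictly convex. It is at least $\frac{k^2}2e(z)^2-k^{-2}$, where $e(z)$ is the Euclidean distance from $z$ to $B(0,1)$. Hence, for each fixed $\tau>0$,
\begin{equation}\label{eq:F}
F_k^*\ge-k^{-2},\qquad F_k^*\le0\text{ on }\overline{B(0,1)},\qquad\tau F_k^*(z)\le2k\ \Longrightarrow\ \norm{z}\le1+o(1),
\end{equation}
where $o(1)\to0$ as $k\to\infty$, uniformly in $z$.

\begin{lemma}\label{lem:approx}
There are smooth weights $\rho_i^k$ satisfying \eqref{eq:semi} and converging to $\rho_i$ locally uniformly and in $L^1$, and Euclidean balls $D_k\uparrow\R^d$, with the following properties. The function $g^k:=\log(\rho_1^k/\rho_0^k)$ is $L$-Lipschitz if $g$ is. For $\theta\in\{0,\frac12,1\}$ and each sign, there is a continuous function $u_\theta^{k,\pm}:\R^d\to[-k,k]$ that equals $\pm k$ outside $D_k$ and is a smooth solution of
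\begin{equation}\label{eq:PDE}
h-g^k=r\big(\dv z+z\cdot\nabla\log w_\theta^k\big),\qquad z=\nabla F_k(\nabla h),\qquad\text{in }D_k,
\end{equation}
where $w_\theta^k:=(\rho_0^k)^{1-\theta}(\rho_1^k)^\theta$. Along a subsequence, all $u_\theta^{k,\pm}$ converge to $u_\theta$ in $L^1_{\rm loc}$ and almost everywhere.
\end{lemma}

\begin{proof}
Let $\log\rho_i^k$ be a mollification of $\log\min\{\rho_i,e^k\rho_{1-i}\}$, with the same kernel for both $i$. Minima and mollifications preserve \eqref{eq:semi}. The function $g^k$ is a mollification of the truncation of $g$ at $\pm k$. By Jensen's inequality, $w_\theta^k$ is at most the mollification of the corresponding truncated weight. If the mollification radii tend to zero fast enough, dominated convergence therefore gives
\begin{equation}\label{eq:L1data}
(1+|g^k|^2)\,w_\theta^k\to(1+g^2)\,w_\theta\quad\text{in }L^1(\R^d).
\end{equation}
Let $u_\theta^{k,\pm}$ minimize $\int_{D_k}\big(\frac12(h-g^k)^2+rF_k(\nabla h)\big)\de w_\theta^k$ over $h\in\pm k+H_0^1(D_k)$. Truncation shows that it is bounded by $k$. The Euler--Lagrange equation \eqref{eq:PDE} is uniformly elliptic with smooth coefficients, so the minimizer is continuous up to the boundary and smooth inside \cite[Chapters 4 and 5]{LU}.

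Choose $D_k$ so large that a linear transition from $0$ to $\pm k$ in the outermost shell of width one costs energy at most $1/k$. This is possible because $w_\theta^k$ is integrable and $|g^k|\le k$. Given $h\in C_c^\infty(\R^d)$, we add this transition to $h$ and use the result as a competitor. By \eqref{eq:L1data}, the upper limit of the minimal energies is at most the energy of $h$ in \eqref{eq:ROF}. Truncation, cutoff and mollification show that $C_c^\infty$ is dense in energy for \eqref{eq:ROF}. The cutoff is harmless since $w_\theta$ is integrable.

As $F_k\ge\norm{\cdot}_*$, the minimizers are bounded in $BV_{\rm loc}$. By lower semicontinuity every $L^1_{\rm loc}$ limit minimizes \eqref{eq:ROF}, and hence equals $u_\theta$.
\end{proof}

From now on $k$ runs through this subsequence.

\subsection{Two-point estimates}

The next lemma compares ROF solutions with different weights by doubling variables \cite{CIL}.

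\begin{lemma}\label{lem:twopoint}
For all $x,y$ outside a null set with $\norm{x-y}\le\eps$ we have $u(x)\le v_1(y)$ and $u(x)\ge v_0(y)$. If $g$ is $L$-Lipschitz, then each $u_\theta$ is Lipschitz and $|u_\theta-u_{\theta'}|\le rL|\theta-\theta'|$.
\end{lemma}

\begin{proof}
Fix $\tau>0$, let $V:=u_\theta^{k,-}$ and $W:=u_{\theta'}^{k,+}$, and consider
\[
\Phi(x,y):=V(x)-W(y)-\tau F_k^*\big((x-y)/\tau\big).
\]
By \eqref{eq:F} we have $V(x)-W(y)\le\sup\Phi$ whenever $\norm{x-y}\le\tau$.

Suppose that $\sup\Phi>\tau k^{-2}$. Where $\Phi>\tau k^{-2}$ we have $V(x)>W(y)$, which forces $x,y\in D_k$. So the supremum is attained at some $(x,y)\in D_k\times D_k$. Put $z:=(x-y)/\tau$. Then $\norm{z}\le1+o(1)$ by \eqref{eq:F}, and
\[
\nabla V(x)=\nabla W(y)=\nabla F_k^*(z),\qquad D^2V(x)\le D^2W(y).
\]
In particular $\nabla F_k(\nabla V(x))=\nabla F_k(\nabla W(y))=z$. Subtracting the two equations \eqref{eq:PDE} gives
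\begin{equation}\label{eq:double}
\sup\Phi\le\tau k^{-2}+g^k(x)-g^k(y)+rz\cdot\big(\nabla\log w_\theta^k(x)-\nabla\log w_{\theta'}^k(y)\big).
\end{equation}

Take $\theta=\frac12$, $\theta'=1$ and $\tau=\eps$, so that $rz=2(x-y)$. With $\psi_i(t):=\log\rho_i^k(y+t(x-y))$, the terms after $\tau k^{-2}$ in \eqref{eq:double} equal
\[
\big[\psi_1(1)-\psi_1(0)-\psi_1'(0)\big]+\big[\psi_1'(1)-\psi_1'(0)\big]+\big[\psi_0(0)-\psi_0(1)+\psi_0'(1)\big].
\]
By \eqref{eq:semi} this is at most $(\frac12+1+\frac12)\kappa\norm{x-y}^2\le c+o(1)$. Thus $\sup\Phi\le c+o(1)$ in all cases. Letting $k\to\infty$ proves the first inequality, and the second is symmetric.

Now let $g$ be $L$-Lipschitz, and let $\theta,\theta',\tau$ be arbitrary. We have $\log w^k_\theta-\log w^k_{\theta'}=(\theta-\theta')g^k$, and $w_\theta^k$ satisfies \eqref{eq:semi}. So \eqref{eq:double} is at most $(L+r\kappa)\tau+rL|\theta-\theta'|+o(1)$. Outside a null set we obtain
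\[
u_\theta(x)-u_{\theta'}(y)\le(L+r\kappa)\norm{x-y}+rL|\theta-\theta'|,
\]
which gives the remaining claims.
\end{proof}

This proves Theorem~\ref{thm:barrier}(i). If $\norm{x-y}<r$, the balls $B(x,\eps)$ and $B(y,\eps)$ intersect, so the lemma also gives
\begin{equation}\label{eq:order}
v_0\le v_1^{\ominus r}\quad\text{almost everywhere}.
\end{equation}

\subsection{The transport inequality and the barriers}

Let $W:=u_1^{k,+}$. On $D_k$ define, for $\tau\in[0,1]$,
\[
z:=\nabla F_k(\nabla W),\qquad T_\tau:=\operatorname{id}+\tau rz,\qquad\mathcal J_\tau:=|\det\nabla T_\tau|\,\frac{\rho_1^k\circ T_\tau}{\rho_1^k}.
\]
We call $x$ a \emph{contact point} of $y$ if it minimizes $x'\mapsto W(x')+rF_k^*((y-x')/r)$ over $\R^d$. Let $\Gamma$ be the set of all contact points lying in $D_k$.

\begin{lemma}\label{lem:contact}
There are numbers $r_k\to r$ such that the following hold with $c_k:=\kappa r_k^2/2$.
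\begin{enumerate}
\item[(a)] Every $y$ has a contact point $x$, and it is unique for a.e.\ $y$. Every contact point of $y$ satisfies $\norm{x-y}\le r_k$ and $W(x)\le\inf_{B(y,r)}W+rk^{-2}$. If $x\in D_k$, then $y=T_1(x)$.
\item[(b)] On $\Gamma$ we have $\mathcal J_1\le e^{W-g^k+c_k}$ and $\mathcal J_{1/2}\ge e^{-c_k/4}\sqrt{\mathcal J_1}$.
\item[(c)] $T_{1/2}$ is injective on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Contact points exist because $W$ is bounded and continuous and $F_k^*$ is coercive. Comparing with $x'\in B(y,r)$ and using $|W|\le k$ and \eqref{eq:F} gives both bounds. The minimal value is a locally Lipschitz function of $y$. At its points of differentiability its gradient is $\nabla F_k^*((y-x)/r)$, which determines $x$. If $x\in D_k$, the first-order condition reads $(y-x)/r=z(x)$. In particular, $\Gamma$ is relatively closed in $D_k$.

(b) Let $x\in\Gamma$ and $S:=D^2F_k(\nabla W(x))$. The second-order condition is $D^2W(x)+r^{-1}S^{-1}\ge0$. Hence $\nabla z(x)=SD^2W(x)$ has real eigenvalues $\lambda_j\ge-1/r$, and $\det\nabla T_\tau(x)=\prod_j(1+\tau r\lambda_j)$. By \eqref{eq:semi} and $\norm{rz(x)}\le r_k$, the function
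\[
\tau\mapsto\log\mathcal J_\tau(x)-c_k\tau^2
\]
is concave on $[0,1]$, with the value $-\infty$ allowed at $\tau=1$. It vanishes at $0$, and by \eqref{eq:PDE} its derivative there is $W(x)-g^k(x)$. Both inequalities follow.

(c) Let $x\in\Gamma$, $y=T_1(x)$, $\bar x=T_{1/2}(x)$ and $x'\ne x$. Strict convexity of $F_k^*$ gives
\[
W(x)+rF_k^*(z(x))\le W(x')+rF_k^*\Big(\frac{y-x'}r\Big)<W(x')+\eps F_k^*\Big(\frac{\bar x-x'}\eps\Big)+\eps F_k^*(z(x)).
\]
Thus $x$ is the unique minimizer of $x'\mapsto W(x')+\eps F_k^*((\bar x-x')/\eps)$, and so it is determined by $\bar x$.
\end{proof}

The following inequality is the link between the local and the nonlocal problem.

\begin{proposition}\label{prop:transport}
For every Borel set $E$ and every $s\in(-\infty,\infty]$,
\begin{equation}\label{eq:transport}
\rho_1\big(E\cap\{v_1^{\ominus r}<s\}\big)\le\int_{E^{\oplus r}\cap\{v_1<s\}}e^{v_1}\de\rho_0.
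\end{equation}
\end{proposition}

\begin{proof}
Fix a real number $s'<s$, and let $Y_k$ be the set of $y\in E$ with $\inf_{B(y,r)}W+c<s'$. By Lemma~\ref{lem:contact}(a), the contact points of such $y$ lie in
\[
X_k:=\{\dist(\cdot,E)\le r_k\}\cap\{W+c\le s'+rk^{-2}\}.
\]
For large $k$ we have $X_k\subset D_k$, because $W=k$ outside $D_k$. So $Y_k\subset T_1(\Gamma\cap X_k)$. The area formula and Lemma~\ref{lem:contact}(b) yield
\[
\rho_1^k(Y_k)\le\int_{\Gamma\cap X_k}\mathcal J_1\de\rho_1^k\le\int_{X_k}e^{W+c_k}\de\rho_0^k.
\]
By \eqref{eq:usc}, every point of $E\cap\{v_1^{\ominus r}<s'\}$ lies in $Y_k$ for large $k$. The last integrand is uniformly bounded on $X_k$. Applying Fatou's lemma on both sides gives
\[
\rho_1\big(E\cap\{v_1^{\ominus r}<s'\}\big)\le\int_{\{\dist(\cdot,E)\le r\}\cap\{v_1\le s'\}}e^{v_1}\de\rho_0.
\]
Since $\{\dist(\cdot,E)=r\}$ is null, it remains to let $s'\uparrow s$.
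\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}(ii)]
Let $A$ be a Borel set and $t=\sigma(s)$. Let $Z$ be the set of density points of $\{v_1<s\}$. By \eqref{eq:Z},
\[
A':=A\cap\{U^+\ge s\}=A\setminus Z^{\oplus\eps}.
\]
Hence $(A')^{\oplus\eps}\subset A^{\oplus\eps}\setminus Z$ and $((A')^c)^{\oplus\eps}=(A^c)^{\oplus\eps}\cup Z^{\oplus r}$. The set $E:=\R^d\setminus(A^c)^{\oplus\eps}$ satisfies $E^{\oplus r}\subset A^{\oplus\eps}$. By \eqref{eq:Z} and \eqref{eq:transport},
\[
R_t(A)-R_t(A')\ge t\rho_0(A^{\oplus\eps}\cap Z)-(1-t)\rho_1(E\cap Z^{\oplus r})\ge(1-t)\int_{A^{\oplus\eps}\cap Z}(e^s-e^{v_1})\de\rho_0.
\]
Thus $R_t(A')\le R_t(A)$, and equality forces $A^{\oplus\eps}\cap Z$ to be null. As $A^{\oplus\eps}$ is open and $Z$ consists of density points, this intersection is then empty, which means that $A=A'$. This proves the claim for minimizers of $R_t$.

If $p$ minimizes \eqref{eq:AT}, we compare it with $\min\{p,\sigma(U^+)\}$ and use \eqref{eq:layer}. For a.e.\ $t$ equality must hold above with $A=\{p\ge t\}$. Therefore $\{p\ge t\}\subset\{\sigma(U^+)\ge t\}$ for a.e.\ $t$, and so $p\le\sigma(U^+)$. The lower bounds are symmetric.
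\end{proof}

\subsection{The distance between the barriers}

For $E=\R^d$ and $s=\infty$, the two sides of \eqref{eq:transport} differ by exactly $\Delta_1$. We use this twice. First we show that $v_0$ and $v_1$ almost match at the two ends of the transport rays. Then we show that the midpoints of these rays cover almost all of the mass. Put
\[
I_1:=\int\big(\sigma(v_1^{\ominus r})-\sigma(v_0)\big)\de\rho_1,\qquad I_0:=\int\big(\sigma(v_1)-\sigma(v_0^{\oplus r})\big)\de\rho_0.
\]
The integrands are non-negative by \eqref{eq:order} and symmetry. We may assume that $\Delta<\infty$.

\begin{lemma}\label{lem:ends}
We have $I_0+I_1\le\Delta$.
\end{lemma}

\begin{proof}
For $E=\{v_1^{\ominus r}>s\}$ we have $v_1>s$ a.e.\ in $E^{\oplus r}$. So \eqref{eq:transport}, applied with level $\infty$, gives $\rho_1(E)\le\int_{\{v_1>s\}}e^{v_1}\de\rho_0$. Integrating against $\sigma'(s)\de s$, we get
\[
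\int\sigma(v_1^{\ominus r})\de\rho_1\le\int\sigma(v_1)e^{v_1}\de\rho_0=\int\big(e^{v_1}-\sigma(v_1)\big)\de\rho_0.
\]
Since $\sigma(v_0)=1-\sigma(-v_0)$, it follows that
\[
I_1\le\Delta_1+X,\qquad X:=\int\sigma(-v_0)\de\rho_1-\int\sigma(v_1)\de\rho_0.
\]
Exchanging the labels changes the sign of $X$, so $I_0\le\Delta_0-X$.
\end{proof}

\begin{lemma}\label{lem:mid}
We have $\int\big(\sigma(U^+)-\sigma(U^-)\big)\de\rho_1\le3\Delta_1+2I_1$.
\end{lemma}

\begin{proof}
Fix $\tau>\eps$ and a compact set $K$, and put $\varphi:=\big(\sigma(v_1^{\ominus\tau})-\sigma(v_0^{\oplus\tau})\big)_+\in[0,1]$. Let $k$ be so large that $r_k<2\tau$ and that all contact points of points in $K$ lie in $D_k$. Set $\Gamma_K:=\Gamma\cap T_1^{-1}(K)$ and $\mathcal J:=\mathcal J_1\chi_{\Gamma_K}$. By Lemma~\ref{lem:contact}(a) and the area formula,
\begin{equation}\label{eq:push}
(T_1)_\sharp(\mathcal J\rho_1^k)=\chi_K\rho_1^k.
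\end{equation}
The functions $W$ are bounded in $L^1_{\rm loc}$, so $\inf_{B(y,r)}W$ is bounded above uniformly in $y\in K$ and $k$. By Lemma~\ref{lem:contact}(a) and (b), there is a constant $C_K$ independent of $k$ with
\begin{equation}\label{eq:Jbound}
\mathcal J\le\min\{C_K,e^{W-g^k+c_k}\}.
\end{equation}

\textbf{Step 1: The gap at midpoints.} For $\mathcal J\rho_1^k$-a.e.\ $x$, the point $x$ is a Lebesgue point of $v_1$, and by \eqref{eq:push} the point $y=T_1(x)$ is a Lebesgue point of $v_0$. Both have distance less than $\tau$ from $T_{1/2}(x)$. Hence
\begin{align*}
\varphi(T_{1/2}(x))&\le\big(\sigma(v_1(x))-\sigma(v_0(y))\big)_+\\
&\le\min\{1,|u_1(x)-W(x)|\}+\Big(\sigma\big(\inf_{B(y,r)}W+c+rk^{-2}\big)-\sigma(v_0(y))\Big)_+.
\end{align*}
We integrate against $\mathcal J\rho_1^k$. The first term tends to zero by \eqref{eq:Jbound}. For the second we use \eqref{eq:push}, \eqref{eq:usc}, \eqref{eq:order} and Fatou's lemma. This gives
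\begin{equation}\label{eq:step1}
\limsup_{k\to\infty}\int(\varphi\circ T_{1/2})\,\mathcal J\de\rho_1^k\le I_1.
\end{equation}

\textbf{Step 2: The mass covered by midpoints.} Put $j:=2\mathcal J/(1+\mathcal J)$, so that $j\le\sqrt{\mathcal J}$ and $j\le2\mathcal J$. By Lemma~\ref{lem:contact}(b) and (c),
\[
e^{c_k/4}\int(1-\varphi)\de\rho_1^k\ge e^{c_k/4}\int_{\Gamma_K}(1-\varphi\circ T_{1/2})\,\mathcal J_{1/2}\de\rho_1^k\ge\int j\de\rho_1^k-2\int(\varphi\circ T_{1/2})\,\mathcal J\de\rho_1^k.
\]
The function $Q(t):=\frac{1-t}{1+t}+2(t-1)$ is increasing on $[0,\infty)$. By \eqref{eq:push},
\[
\int(1-j)\de\rho_1^k=\int Q(\mathcal J)\de\rho_1^k+2\rho_1^k(K^c).
\]
We rearrange, and let $k\to\infty$ using \eqref{eq:Jbound} and \eqref{eq:step1}. With $\alpha:=v_1-g$ we obtain
\[
\int\varphi\de\rho_1\le(e^{c/4}-1)\rho_1(\R^d)+\int Q(e^\alpha)\de\rho_1+2\rho_1(K^c)+2I_1.
\]
For all real $\alpha$ we have $\frac\alpha2-\tanh\frac\alpha2\le\frac14\alpha_+^2\le\frac12(e^\alpha-1-\alpha)$. Therefore
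\[
Q(e^\alpha)=2(e^\alpha-1)-\tanh\tfrac\alpha2\le\tfrac52(e^\alpha-1)-\alpha.
\]
Moreover $\int\alpha\de\rho_1=c\rho_1(\R^d)\ge0$, and Jensen's inequality gives $\Delta_1\ge(e^c-1)\rho_1(\R^d)\ge4(e^{c/4}-1)\rho_1(\R^d)$. Thus $\int\varphi\de\rho_1\le3\Delta_1+2\rho_1(K^c)+2I_1$. Finally let $K\uparrow\R^d$ and $\tau\downarrow\eps$.
\end{proof}

Adding Lemma~\ref{lem:mid} to its symmetric version and applying Lemma~\ref{lem:ends} proves Theorem~\ref{thm:barrier}(iii).

\subsection{Gradient regularization}

In this subsection $g$ is $L$-Lipschitz and $L\eps\le\frac12$. We write $a:=u-g$ and $a_i:=u_i-g$. By Lemma~\ref{lem:twopoint} we have $|a-a_i|\le L\eps$, and in particular $a\in L^2(\rho)$. The perimeters in $G_t$ and in \eqref{eq:ROFlevel} have different weights, and the next lemma lets us pass between them.

\begin{lemma}\label{lem:weight}
Let $\omega$ be a weight, $h\in L^1(\omega)$, and let $B$ minimize $A\mapsto\Per_\omega(A)+\int_Ah\de\omega$. Let $\phi>0$ be locally Lipschitz with $\phi,\phi h,\norm{\nabla\phi}_*\in L^1(\omega)$. Then, for every Borel set $A$,
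\[
\Per_{\phi\omega}(A\cap B)\le\Per_{\phi\omega}(A)+\int_{A\setminus B}\big(\phi h+\norm{\nabla\phi}_*\big)\de\omega.
\]
\end{lemma}

\begin{proof}
Comparing $B$ with $A\cup B$ and using submodularity gives the claim for $\phi=1$. Apply this to $A\cap\{\phi>\tau\}$ and integrate over $\tau>0$. The coarea formula yields
\[
\TV_\omega(\phi\chi_{A\cap B})\le\TV_\omega(\phi\chi_A)+\int_{A\setminus B}\phi h\de\omega.
\]
For every set $E$ of locally finite perimeter we have $\TV_\omega(\phi\chi_E)=\Per_{\phi\omega}(E)+\int_E\norm{\nabla\phi}_*\de\omega$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:GR}
Problem \eqref{eq:GR} has a minimizer, and every minimizer $q$ satisfies
\[
\norm{q-\sigma(u)}_{L^2(\rho)}\le16\,\big\||a|^3+L\eps|a|\big\|_{L^2(\rho)}.
\]
\end{proposition}

\begin{proof}
Put $\beta_t:=(t-\eta)\rho/\omega_t$. Direct computation gives
\begin{equation}\label{eq:beta}
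\beta_{\sigma(s)}=\tanh\frac{s-g}2,\qquad\nabla\log\frac{\omega_t}w=-\frac{\beta_t}2\nabla g.
\end{equation}

\textbf{Step 1: The level sets of $q$ minimize $G_t$.} Each $G_t$ has a minimizer by the direct method. Let $t<t'$, and let $A_t$ and $A_{t'}$ be minimizers of $G_t$ and $G_{t'}$. We apply Lemma~\ref{lem:weight} with $\omega=\omega_t$, $B=A_t$, $h=\beta_t/\eps$ and $\phi=\omega_{t'}/\omega_t$. By \eqref{eq:beta} we have $\norm{\nabla\log\phi}_*\le\frac L2(\beta_{t'}-\beta_t)$. Hence
\[
0\ge G_{t'}(A_{t'})-G_{t'}(A_{t'}\cap A_t)\ge\Big(1-\frac{L\eps}2\Big)\int_{A_{t'}\setminus A_t}(\beta_{t'}-\beta_t)\de\omega_{t'}.
\]
Since $\beta_{t'}>\beta_t$, it follows that $A_{t'}\subset A_t$ up to a null set.

Choose minimizers $A_t$ for rational $t$, and define $q^*(x):=\sup\{t:x\in A_t\}$, with $\sup\emptyset=0$. For any $t$, every minimizer of $G_t$ lies between $\{q^*>t\}$ and $\{q^*\ge t\}$ up to null sets. So $\{q^*>t\}$ minimizes $G_t$ for a.e.\ $t$. By \eqref{eq:layer}, $q^*$ minimizes \eqref{eq:GR}, and for every minimizer $q$ the set $\{q>t\}$ minimizes $G_t$ for a.e.\ $t$.

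\textbf{Step 2: Comparison with $u$.} Put $\hat q:=\sigma(u)$, $A:=\{q>t\}$ and $B:=\{\hat q>t\}$. For a.e.\ $t$, by \eqref{eq:ROFlevel}, Lemma~\ref{lem:weight} applies with $\omega=w$, $h=a/r$ and $\phi=\omega_t/w$. Together with \eqref{eq:beta} it gives
\begin{equation}\label{eq:Lambda}
0\ge G_t(A)-G_t(A\cap B)\ge\int_{\{\hat q\le t<q\}}\Lambda(t)\de\rho,\qquad\Lambda(t):=(t-\eta)-\frac a2\gamma_t-\frac{L\eps}2|t-\eta|.
\end{equation}
Here $\gamma_t:=\omega_t/\rho=t(1-\eta)+(1-t)\eta$ lies in $[0,1]$ and is $1$-Lipschitz in $t$. By \eqref{eq:beta} we have $\hat q-\eta=\gamma_{\hat q}\tanh\frac a2$, and therefore $\Lambda(\hat q)\ge-\frac1{24}|a|^3-\frac14L\eps|a|$. For $\hat q\le t\le1$ we deduce
\[
\Lambda(t)\ge\Lambda(\hat q)+\Big(\frac34-\frac{|a|}2\Big)(t-\hat q)\ge\frac{t-\hat q}4-M,\qquad M:=|a|^3+L\eps|a|.
\]
The last inequality follows by treating $|a|\le1$ and $|a|>1$ separately. Integrating \eqref{eq:Lambda} over $t\in(0,1)$ gives $\frac18\int(q-\hat q)_+^2\de\rho\le\int M(q-\hat q)_+\de\rho$. Hence $\norm{(q-\hat q)_+}_{L^2(\rho)}\le8\norm{M}_{L^2(\rho)}$. The negative part is symmetric.
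\end{proof}

\subsection{Proof of the main theorem}

It remains to bound the higher moments of $a_i$ by the second one, uniformly in the dimension.

\begin{lemma}\label{lem:moments}
Let $g$ be $L$-Lipschitz. For $i\in\{0,1\}$ and every integer $n\ge0$,
\begin{equation}\label{eq:moments}
\int a_i^{2n+2}\de\rho_i\le(2n+1)\,rL\int a_i^{2n}\de\rho_i.
\end{equation}
Consequently, $\Delta\le e^c-1+e^{c+L\eps}\sum_i\norm{a_i}_{L^2(\rho_i)}^2$.
\end{lemma}

\begin{proof}
Let $\Psi\in C^1(\R)$ be non-decreasing and Lipschitz, and let $h:=u_i-t\Psi(a_i)$ with $t>0$ small. Since $u_i$ is Lipschitz by Lemma~\ref{lem:twopoint}, the chain rule gives
\[
\nabla h=(1-t\Psi'(a_i))\nabla u_i+t\Psi'(a_i)\nabla g,\qquad\text{so}\qquad\norm{\nabla h}_*\le\norm{\nabla u_i}_*+tL\Psi'(a_i).
\]
Inserting $h$ in \eqref{eq:opt} yields $\int a_i\Psi(a_i)\de\rho_i\le rL\int\Psi'(a_i)\de\rho_i$. Choose $\Psi$ odd with $\Psi'(s)=\min\{(2n+1)s^{2n},N\}$ and let $N\to\infty$ to obtain \eqref{eq:moments}.

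Iterating \eqref{eq:moments}, we find
\[
\int(e^{\pm a_i}-1\mp a_i)\de\rho_i\le2\int(\cosh a_i-1)\de\rho_i\le\sum_{n\ge1}\frac{(L\eps)^{n-1}}{n!}\int a_i^2\de\rho_i\le e^{L\eps}\int a_i^2\de\rho_i.
\]
The bound on $\Delta$ follows because $\int a_i\de\rho_i=0$ and $\rho(\R^d)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:barrier}(ii) and Lemma~\ref{lem:twopoint} give $f\le U^+\le u_1+c\le u+L\eps+c$. With the symmetric bound this proves \eqref{eq:Linfty}.

The left side of \eqref{eq:main} is at most $2$, so we may assume that $L\eps\le\frac12$ and $\kappa\eps^2\le1$. Put $\mathcal E^2:=\norm{f-g}_{L^2(\rho)}^2+(L^2+\kappa)\eps^2$. By \eqref{eq:Linfty} and $|a-a_i|\le L\eps$, the norms of $a,a_0,a_1$ in $L^2(\rho)$ are at most $C\mathcal E$. Both $p$ and $\sigma(u)$ lie between $\sigma(U^-)$ and $\sigma(U^+)$. So Theorem~\ref{thm:barrier}(iii) and Lemma~\ref{lem:moments} give
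\[
\norm{p-\sigma(u)}_{L^1(\rho)}\le5\Delta\le C\mathcal E^2.
\]
By \eqref{eq:moments} we have $\norm{a_i^3}_{L^2(\rho_i)}\le\sqrt{15}\,rL\norm{a_i}_{L^2(\rho_i)}$, and hence $\norm{a^3}_{L^2(\rho)}\le CL\eps\,\mathcal E$. Proposition~\ref{prop:GR} now yields
\[
\norm{q-\sigma(u)}_{L^1(\rho)}\le\norm{q-\sigma(u)}_{L^2(\rho)}\le CL\eps\,\mathcal E\le C\mathcal E^2.
\]
The triangle inequality proves \eqref{eq:main}.
\end{proof}

\section{Asymptotics of adversarial training}\label{sec:asymptotics}

\subsection{Expansion for small budgets}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may again assume that $L\eps\le\frac12$ and $\kappa\eps^2\le1$. Since $|f-g|\le|a_i|+2L\eps+c$, the right side of \eqref{eq:main} is at most
\[
C\Big(\sum_i\norm{a_i}_{L^2(\rho_i)}^2+(L^2+\kappa)\eps^2\Big).
\]
Claim (i) follows from \eqref{eq:moments} with $n=0$. Taking $h=g$ in \eqref{eq:opt} gives
\begin{equation}\label{eq:drop}
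\norm{a_i}_{L^2(\rho_i)}^2\le r\big(\TV_{\rho_i}(g)-\TV_{\rho_i}(u_i)\big).
\end{equation}
In particular $u_i\to g$ in $L^2(\rho_i)$ as $\eps\to0$. By lower semicontinuity the right side of \eqref{eq:drop} is $o(\eps)$, which proves (ii).

Under the hypothesis of (iii), the function $H_i:=\dv(\rho_i\zeta)/\rho_i$ differs from $\dv(w\zeta)/w$ by at most $L/2$, so it belongs to $L^2(\rho_i)$. The right side of \eqref{eq:drop} is at most
\[
-r\int\zeta\cdot\nabla a_i\de\rho_i=r\int a_iH_i\de\rho_i,
\]
where the integration by parts is justified by a cutoff. Thus $\norm{a_i}_{L^2(\rho_i)}=O(\eps)$, and the right side of \eqref{eq:main} is $O(\eps^2)$.

The same integration by parts shows that $-\dv(w\zeta)/w$ is a subgradient of $\TV_w$ at $g$. The Yosida approximations $(g-u)/r$ therefore converge in $L^2(w)$ to the subgradient $-H$ of least norm \cite[Proposition 2.6]{Bre}. We have $|\sigma(u)-\eta-\eta(1-\eta)a|\le a^2$ and $\eta(1-\eta)\rho\le w$. This gives the expansion for $\sigma(u)$, and by \eqref{eq:main} also for $p_\eps$.
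\end{proof}

\subsection{The selection principle}

We now work under the hypotheses of Theorem~\ref{thm:selection}. Distinguishing the three regions $A^+\setminus A^-$, $A^-$ and $\Omega\setminus A^+$ gives the identity
\begin{equation}\label{eq:identity}
\eps J_\eps(A)=\int_{A^+\setminus A^-}m\de x+\int_{A^-}(\rho_0-\rho_1)_+\de x+\int_{\Omega\setminus A^+}(\rho_1-\rho_0)_+\de x.
\end{equation}
The first term, divided by $\eps$, is the nonlocal perimeter of \cite{BS} for the pair of densities $(m,m)$. We use \cite[Theorems 2.1 and 2.3]{BS} for this pair, for which $\beta=2m^-$. They state that sequences with bounded nonlocal perimeter are precompact in $L^1(\Omega)$, that their limits $A$ have finite perimeter, and that the lower limit of the nonlocal perimeters is at least $2\int_{\partial^*A\cap\Omega}m^-\de\Hd$.

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
\textbf{Step 1: Compactness and liminf bound.} If $J_\eps(A_\eps)$ is bounded, the unperturbed risks of $A_\eps$ converge to the Bayes risk. So every $L^1$ limit is a Bayes classifier. Compactness and the liminf bound now follow from \eqref{eq:identity} and the results just quoted. Convergence of minimizers will follow once the limsup bound is proved.

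\textbf{Step 2: Reduction of the limsup bound.} Let $A$ be a Bayes classifier of finite perimeter, and put $\lambda:=|D\chi_A|$. For a Borel function $h$ define
\[
\mathcal N_\eps(h):=\int_\Omega m(x)\sup_{y\in B(x,\eps)\cap\Omega}|h(y)-\chi_A(x)|\de x.
\]
We have $(\rho_0-\rho_1)_+\le m\chi_{\Omega\setminus A}$ and $(\rho_1-\rho_0)_+\le m\chi_A$. So \eqref{eq:identity} gives $\eps J_\eps(B)\le\mathcal N_\eps(\chi_B)$ for every Borel set $B$. Clearly also $\int_\Omega m|\chi_B-\chi_A|\de x\le\mathcal N_\eps(\chi_B)$. After truncating $h$ to $[0,1]$, the layer cake formula provides a level set $B$ with $\mathcal N_\eps(\chi_B)\le\mathcal N_\eps(h)$. By a diagonal argument it therefore suffices to find, for each $\delta\in(0,1)$, functions $h_\eps$ with
\begin{equation}\label{eq:goal}
\limsup_{\eps\to0}\eps^{-1}\mathcal N_\eps(h_\eps)\le J(A)+C\delta.
\end{equation}
In this proof $C$ may depend on $d$, $m$ and $A$, but not on $\delta$.

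\textbf{Step 3: Mollification.} For $\psi\in BV_{\rm loc}(\R^d)$ let $\psi_\eps$ be its standard mollification at scale $\eps$, and put
\[
e_\eps[\psi](x):=\sup_{y\in B(x,\eps)}|\psi_\eps(y)-\psi(x)|\le C\eps^{-d}\int_{B(0,2\eps)}|\psi(x+\xi)-\psi(x)|\de\xi.
\]
The translation estimate for $BV$ functions shows that, for every compact set $K$,
\begin{equation}\label{eq:rough}
\limsup_{\eps\to0}\frac1\eps\int_{K^{\oplus\eps}}e_\eps[\psi]\de x\le C|D\psi|(K).
\end{equation}
We extend $\chi_A$ to a function $\chi\in BV(\R^d)$ with $|D\chi|(\partial\Omega)=0$, see \cite[Proposition 3.21]{AFP}.

\textbf{Step 4: Covering.} By De Giorgi's structure theorem, $\partial^*A$ is covered up to an $\Hd$-null set by countably many $C^1$ hypersurfaces. For $\lambda$-a.e.\ $x_0$, one of them differs from $\partial^*A$ by a set of $(d-1)$-dimensional density zero at $x_0$. We may also take $x_0$ to be a Lebesgue point of the normal and of both traces of $m$. Recall that traces on two rectifiable sets agree a.e.\ on their intersection, and that $m$ is bounded.

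Consequently, for all sufficiently small closed balls $K\subset\Omega$ centered at $x_0$, there is a set $S$ with the following properties. In suitable orthonormal coordinates, $S$ is the subgraph of a $C^1$ function with Lipschitz constant at most $\delta$. For the trace $\tilde m$ of $m$ from one of the two sides of $\partial S$, we have
\begin{equation}\label{eq:good}
|D(\chi-\chi_S)|(K)\le\delta\lambda(K),\qquad\int_{\partial S\cap K}\tilde m\de\Hd\le\int_Km^-\de\lambda+\delta\lambda(K).
\end{equation}
By the Vitali--Besicovitch theorem, we can choose finitely many disjoint balls $K_1,\dots,K_n$ of this kind such that the compact set $K_0:=\overline\Omega\setminus\bigcup_j\operatorname{int}K_j$ satisfies $|D\chi|(K_0)\le\delta$.

\textbf{Step 5: Construction.} Let $S_{j,\eps}$ be obtained by translating $S_j$ vertically by $(1+\delta)\eps$ towards the side chosen in \eqref{eq:good}. Suppose that $\chi_{S_{j,\eps}}(y)\ne\chi_{S_j}(x)$ for some $y\in B(x,\eps)$. Then $x$ lies in the closed strip $\Sigma_{j,\eps}$ of height $2(1+\delta)\eps$ adjacent to $\partial S_j$ on that side. Traces of $BV$ functions are attained along almost every vertical line \cite[Theorem 3.108]{AFP}, and $m$ is bounded. Hence
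\begin{equation}\label{eq:strip}
\limsup_{\eps\to0}\frac1\eps\int_{\Sigma_{j,\eps}\cap K_j^{\oplus\eps}}m\de x\le2(1+\delta)\int_{\partial S_j\cap K_j}\tilde m\de\Hd.
\end{equation}
Define $h_\eps:=\chi_{S_{j,\eps}}+(\chi-\chi_{S_j})_\eps$ on $K_j$ for $j\ge1$, and $h_\eps:=\chi_\eps$ elsewhere. Then, for $x\in\Omega$,
\[
\sup_{y\in B(x,\eps)\cap\Omega}|h_\eps(y)-\chi_A(x)|\le\chi_{K_0^{\oplus\eps}}(x)\,e_\eps[\chi](x)+\sum_{j=1}^n\chi_{K_j^{\oplus\eps}}(x)\Big(\chi_{\Sigma_{j,\eps}}(x)+e_\eps[\chi-\chi_{S_j}](x)\Big).
\]
We multiply by $m/\eps$ and integrate. The estimates \eqref{eq:rough}, \eqref{eq:good} and \eqref{eq:strip} give \eqref{eq:goal}, which completes the proof.
\end{proof}

\end{document}
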